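# Large-Pump Steady State of the Multimode Microlaser without Detailed Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-pump photon statistics of a microlaser whose modes are coupled unequally to a beam of Λ-type atoms, so that detailed balance fails. The treatment covers any number of modes, thermal photons, and any bounded distribution of interaction times. For equal decay rates, we prove that the nonequilibrium potential of the intensity is exactly the single-mode potential of the most strongly coupled mode. This locates all first-order transitions. The other modes carry thermal light, whose occupation and second-order correlation function depend on neither the pump nor the velocity spread. For two nearly balanced modes, we find the distribution of the shared intensity in closed form. For unequal decay rates, we show that an almost empty but strongly coupled mode can shift a first-order transition.

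## I. Introduction

The single-mode micromaser and microlaser [1,2] can be solved because detailed balance holds in their steady state. At large pumping rate, the photon distribution is governed by an effective potential whose minima are the stable branches of the rate equation. First-order transitions occur when two minima exchange their order. This phase structure, including the effect of velocity spread, is well understood [1,3–5].

Much less is known when two modes share the upper level of a Λ-type atom. Kien et al. [6] found the steady state under detailed balance, which requires equal couplings. Related solutions exist for the two-mode laser [7] and mazer [8]. Elsayed and Aljalal [9] simulated unequal couplings with quantum trajectories. They observed that a steady state is still reached, and that a coupling mismatch near one percent visibly deforms the flat photon distribution of the symmetric device. To our knowledge, the asymmetric steady state has not been determined analytically.

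The difficulty is that the rate equations are multistable. They identify the lasing mode, but not the occupied branch. The branch is selected by rare fluctuations, which may involve every mode and cannot be deduced from detailed balance.

We solve this problem at large pump whenever the mode with the largest cooperativity also has the largest coupling (and, if thermal photons are present, the largest decay rate). This includes all couplings at equal decay rates. We also show that the condition on the coupling cannot be dropped. In addition, we obtain the statistics of the nonlasing modes and the law that replaces the flat distribution at weak asymmetry.

Several ingredients have precedents. Clamping of the nonlasing modes is familiar from mean-field theories of mode selection [10,11]. Logarithmic asymptotics and the ordering of wells by barrier height are ideas of Freidlin–Wentzell theory [12], although the estimates needed here are proved directly. Reduction to a diffusion along a line of fixed points is the method of quasi-neutral population models [13,14].

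Section II introduces the model and some exact relations. Section III gives the potential and the photon statistics. Section IV treats weak asymmetry and a strongly coupled nonlasing mode, and Sec. V concludes. Two lemmas are proved in the appendices.

## II. Theory

We use the master equation of Refs. [6,9], extended to $M\ge2$ modes. Excited atoms arrive at Poisson rate $R$ with independent interaction times $\tau_{\rm int}$. Mode $i$ couples the upper level to its own lower level with strength $g_i$, and decays at rate $\gamma_i$ into a bath with $\nu\ge0$ thermal photons. An atom emits into mode $i$ with probability

$$
g_i^2(n_i+1)\frac{\sin^2\lambda\tau_{\rm int}}{\lambda^2},\qquad \lambda^2=\sum_j g_j^2(n_j+1).
$$

Let $C_i=g_i^2/\gamma_i$ measure the cooperativity, and define

$$
N=\frac R{\gamma_1},\qquad r_i=\frac{g_i^2}{g_1^2},\qquad c_i=\frac{C_1}{C_i},\qquad x_i=\frac{n_i+1}N,\qquad s=\sum_i r_ix_i .
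$$

The velocity distribution enters only through the gain function

$$
\varphi(s)=\frac{\overline{\sin^2(\theta\sqrt s)}}{s},\qquad \theta=g_1\tau_{\rm int}\sqrt N ,
$$

where the bar averages over the atoms. In the time unit $1/\gamma_1$, the photon numbers form a Markov chain. The jumps $n\to n+e_i$ and $n\to n-e_i$ have rates $(n_i+1)b_i(s)$ and $n_id_i$, where

$$
b_i(s)=r_i[\varphi(s)+c_i\nu],\qquad d_i=r_ic_i(1+\nu). \tag{1}
$$

We write $L$ for the generator, $\Gamma(n)$ for the total rate out of $n$, and $K$ for positive constants independent of $N$. At $\nu=0$, detailed balance would require $\varphi(s+r_i/N)=\varphi(s+r_j/N)$ wherever $\varphi(s)\neq0$. This generally fails for $r_i\ne r_j$.

### A. Exact relations

The atoms supply photons at total rate $Ns\varphi\le N$. For $\beta>0$ with $\nu e^\beta<1+\nu$, and $|n|=\sum_in_i$, it follows that

$$
Le^{\beta|n|}\le (KN-|n|/K)\,e^{\beta|n|}\le -e^{\beta|n|}+e^{K'N}.
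$$

The vacuum is accessible from every state. By the Foster–Lyapunov criterion [15], these two facts imply exponential convergence to a unique steady distribution $P(n)$, with

$$
\langle e^{\beta|n|}\rangle\le e^{K'N}. \tag{2}
$$

This proves the existence observed in Ref. [9], for all parameters.

The net probability flow between $n_i=k$ and $n_i=k+1$ must vanish. The marginal distributions therefore satisfy

$$
d_iP_i(k+1)=\langle b_i(s)\,\mathbf 1_{n_i=k}\rangle . \tag{3}
$$

Summing over $k$ at $\nu=0$ gives the exact rule

$$
\frac{{\rm Prob}(n_i>0)}{C_i}=\frac{\langle\varphi\rangle}{C_1},
$$

whose right side is the same for every mode.

### B. The large-pump limit

We let $N\to\infty$ under the following assumptions.

1. The distribution of $\theta$ is fixed and has bounded support, so $\varphi$ is analytic.
2. The laser is above threshold, $\varphi(0)>1$, and the roots of $\varphi=1$ are simple.
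3. The ratios $r_i,c_i$ are fixed or converge to positive limits. Mode 1 has the largest cooperativity, so $c_i\ge1$ in the limit.
4. If $\varphi+\nu$ has zeros, as for a mono-velocity beam at $\nu=0$, the couplings are not all equal. For $N$-dependent couplings we then require $\max|r_j-r_k|\ge N^{-2}$.

In limiting statements, $r_i$ and $c_i$ denote their limits.

The single-mode potential of mode 1 [1,3] is

$$
W(s)=\int_0^s\ln\frac{1+\nu}{\varphi(s')+\nu}\,ds' . \tag{4}
$$

Its minima $s_j$ and maxima $t_j$ are the roots of $\varphi=1$, ordered as $s_1<t_1<s_2<\dots<s_m$. The rate equations $\dot x_i=r_ix_i(\varphi-c_i)$ have the stable sets

$$
E_j=\{x:\ s=s_j,\ \ x_i=0\text{ whenever }c_i>1\}.
$$

## III. Solving the microlaser without detailed balance

Define $U_N(x)=-N^{-1}\ln P(n)$ and

$$
B_i(p)=b_i(e^p-1)+d_i(e^{-p}-1).
$$

The function $B_i$ is strictly convex, and is negative between its zeros $0$ and $\ln(d_i/b_i)$. We bound $U_N$ from above with the first lemma and from below with the second.

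**Lemma 1.** Every sequence $N\to\infty$ has a subsequence along which $U_N$ converges, uniformly on bounded sets, to a continuous function $U$ on $[0,\infty)^M$. Every such limit grows at infinity, has minimum zero, and has the following properties.

(a) It is locally Lipschitz where all $x_i,b_i>0$. Almost everywhere in any bounded region,

$$
-\ln\frac K{x_i}\le\partial_iU\le\ln\frac K{x_ib_i}, \tag{5}
$$

$$
x_iB_i(\partial_iU)\le\sum_{k\ne i}x_k\big(\sqrt{b_k}-\sqrt{d_k}\big)^2 . \tag{6}
$$

(b) It has a constant value $U_j$ on each $E_j$.

(c) Put $w(s)=U(s,0,\dots,0)$. On any interval where $W$ is monotone, $w$ is monotone in the same sense and changes by no more than $W$.

For the lower bound, take $0<\alpha\le1$, $0<\varepsilon<1$ and $\varphi_\varepsilon=\max(\varphi,\varepsilon)$. Consider trial potentials

$$
\Psi(x)=V(s)+\sum_{i>1}q_ix_i,\qquad V(s)=\alpha\int_0^s\ln\frac{1+\nu}{\varphi_\varepsilon+\nu}\,ds',
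$$

with $q_i$ fixed or convergent, and put $p_i(s)=\partial_i\Psi$. We call $\Psi$ *admissible* if, for all $i$ and $s$,

$$
\operatorname{sgn}p_i=\operatorname{sgn}(c_i-\varphi),\qquad |p_i|\le|\ln(d_i/b_i)| . \tag{7}
$$

The first condition is required for each large $N$, and the second only in the limit. Evaluating the first at $s_1$ shows that the limiting $q_i$ are nonnegative, and positive when $c_i>1$.

**Lemma 2.** Let $\Psi$ be admissible, and let $J$ be a connected component of $\{s\ge0:V(s)<\ell\}$. If $s\in J$ and $\Psi(x)<\ell$, then

$$
U(x)-\Psi(x)\ge\min_{k:\,s_k\in J}\,[U_k-V(s_k)] . \tag{8}
$$

The key to the solution is the choice

$$
q_i=\alpha r_i\ln\frac{c_i+\nu}{1+\nu},\qquad\text{which gives}\qquad p_i=\alpha r_i\ln\frac{c_i+\nu}{\varphi_\varepsilon+\nu}. \tag{9}
$$

Ignore the cutoff, which only reduces $|p_i|$. As functions of $\varphi$, both $p_i$ and $\ln(d_i/b_i)$ then vanish at $c_i$. Their derivatives are $-\alpha r_i/(\varphi+\nu)$ and $-1/(\varphi+c_i\nu)$. Hence (9) is admissible if $\alpha r_i\le1$ and $\alpha r_ic_i\nu\le\nu$. This always holds for small $\alpha$. It holds for $\alpha=1$ if

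$$
r_i\le1\quad\text{and}\quad \nu r_ic_i\le\nu\qquad\text{for all }i. \tag{10}
$$

Since $r_ic_i=\gamma_i/\gamma_1$, **condition (10) is automatic for equal decay rates.** At $\nu=0$, Eq. (9) reads $d_i/b_i=e^{p_i/(\alpha r_i)}$ wherever $\varphi\ge\varepsilon$. The modes thus move in one potential, each at its own temperature proportional to $g_i^2$.

One consequence holds without (10). Letting $\ell\downarrow\Psi(x)$ in Lemma 2 gives an index $k$ such that

$$
U(x)\ge U_k+\Psi(x)-V(s_k),
$$

and such that $V\le\Psi(x)$ between $s$ and $s_k$. If $U(x)=0$, then $\Psi(x)\le V(s_k)$. Since $s_k$ is a strict local minimum of $V$, this forces $x\in E_k$.

The probability outside any fixed neighborhood of $\bigcup_kE_k$ is therefore exponentially small in $N$. By (2) and the Cauchy–Schwarz inequality, so is its contribution to any polynomial average. We refer to this property as *concentration*.

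### A. The nonequilibrium potential

**Theorem 1.** Assume (10). For every interval $I\subset(0,\infty)$ of positive length,

$$
\lim_{N\to\infty}-\frac1N\ln{\rm Prob}(s\in I)=\inf_IW-\min W . \tag{11}
$$

In particular, if $W$ has a unique global minimizer $s_*$, the intensity concentrates at $s_*$ with exponentially small error.

*Proof.* Use (9) with $\alpha=1$. As $\varepsilon\to0$, $V\to W$ uniformly on bounded intervals, and (8) holds with $W$ in place of $V$. Indeed, for $\Psi(x)<\ell'<\ell$ and small $\varepsilon$, the component of $\{V<\ell'\}$ containing $s$ lies within the corresponding component of $\{W<\ell\}$.

Put $\omega_k=U_k-W(s_k)$. We prove $\omega_j=\omega_{j+1}$ by induction on the barrier height $W(t_j)$.

Let $J$ be the component of $\{W<W(t_j)\}$ immediately to the right of $t_j$. Its wells are separated by strictly lower barriers, so by induction they all share the value $\omega_{j+1}$. Applying (8) on the axis and letting $s\downarrow t_j$ gives

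$$
w(t_j)-W(t_j)\ge\omega_{j+1}.
$$

Lemma 1(c), applied on $[s_j,t_j]$, gives $w(t_j)-W(t_j)\le\omega_j$. Thus $\omega_{j+1}\le\omega_j$. Interchanging left and right gives the reverse inequality.

All $\omega_k$ therefore equal a common value $\omega$. Taking $\ell$ large in (8), and using Lemma 1(c) in each well, we obtain

$$
U(x)\ge W(s)+\sum_{i>1}q_ix_i+\omega,\qquad w(s)=W(s)+\omega .
$$

Since $\min U=0$, we have $\omega=-\min W$ for every subsequential limit. A bounded region contains only polynomially many states, and (2) controls its complement. Equation (11) follows. ∎

Under (10), the extra modes change neither the positions of the first-order transitions nor the exponential weights of the metastable branches. The single-mode phase diagrams [3,4], with or without velocity spread, therefore apply to the multimode device.

### B. Photon statistics and second-order correlation

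**Theorem 2.** Suppose that $c_i>1$ for all $i>1$.

(i) With or without (10), the photon numbers $n_2,\dots,n_M$ converge to independent thermal variables. For these modes, with the delay $\tau$ in physical units,

$$
\langle n_i\rangle\to\bar n_i=\frac{C_i+\nu C_1}{C_1-C_i},\qquad 
g_i^{(2)}(\tau)\to1+e^{-\gamma_i(1-C_i/C_1)\tau}. \tag{12}
$$

(ii) If (10) holds and $W$ has a unique global minimizer $s_*$, then

$$
\frac{\langle n_1\rangle}N\to s_*,\qquad \frac{{\rm Var}\,n_1}{\langle n_1\rangle}\to\frac{1+\nu}{s_*|\varphi'(s_*)|}. \tag{13}
$$

*Proof.* (i) By concentration, $b_i$ is arbitrarily close to $b_i^*=r_i(1+c_i\nu)<d_i$ outside an exponentially unlikely set. Equation (3) implies

$$
d_i\langle n_i(n_i+1)\cdots(n_i+l-1)\rangle=\langle b_i\,(n_i+1)\cdots(n_i+l)\rangle .
$$

The two polynomials have the same leading term, so every moment of $n_i$ stays bounded.

Now pass to the limit in $\langle LF\rangle=0$, for finitely supported $F(n_2,\dots,n_M)$. Every limiting distribution is stationary for independent chains with constant coefficients $b_i^*,d_i$. It is therefore the product of geometric distributions with ratios $b_i^*/d_i$ and means $\bar n_i$.

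By the regression theorem [16], $g_i^{(2)}=m/\langle n_i\rangle$. Here $m$ is the mean of $n_i$ evolved from

$$
\tilde P(n)=\frac{(n_i+1)P(n+e_i)}{\langle n_i\rangle}\le\frac{\Gamma(n)P(n)}{d_i\langle n_i\rangle},
$$

where the inequality follows from stationarity at $n$. Since $\Gamma(n)\le K(N+|n|)$, the Cauchy–Schwarz inequality shows that concentration also holds for this evolution, uniformly in time. For every $\eta>0$, in the time unit $1/\gamma_1$,

$$
|\dot m-b_i^*+(d_i-b_i^*)m|\le\eta(m+1)+o(1).
$$

Also $m(0)=\langle n_i(n_i-1)\rangle/\langle n_i\rangle\to2\bar n_i$. Integration gives (12).

(ii) Multiply (3), for $i=1$, by $1$ and by $k-Ns_*$, and sum over $k$. Up to exponentially small terms,

$$
\langle\varphi-1\rangle=0,\qquad\langle(\varphi-1)(n_1-Ns_*)\rangle=-(1+\nu).
$$

Put $\xi=(n_1-Ns_*)/\sqrt N$ and $y=Ns-n_1$. The moments of $y$ are bounded by (i). On $|s-s_*|\le\eta$,

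$$
\sqrt N(\varphi-1)=[\varphi'(s_*)+O(\eta)](\xi+y/\sqrt N).
$$

The second identity and the Cauchy–Schwarz inequality show that $\langle\xi^2\rangle$ is bounded. Letting $N\to\infty$ and then $\eta\to0$ gives $\langle\xi^2\rangle\to(1+\nu)/|\varphi'(s_*)|$. The first identity gives $\langle\xi\rangle\to0$. ∎

For a mono-velocity beam, the Fano factor (13) equals $(1+\nu)/(1-\vartheta\cot\vartheta)$, with $\vartheta=\theta\sqrt{s_*}$. This is the single-mode value, and at $\nu=0$ it is sub-Poissonian when $\cot\vartheta<0$. At equal decay rates, any fixed coupling mismatch thus removes the macroscopic single-mode fluctuations of the symmetric device [6,9].

## IV. Effect of the asymmetry on the statistical properties of the microlaser

### A. Weak asymmetry and the flat regions

The occupation (12) becomes macroscopic when the cooperativities differ by order $1/N$. The next result describes this window for any ratio of the couplings. We label the modes so that $r_2\le1$ in the limit.

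**Theorem 3.** Let $M=2$, $r_2\to r\in(0,1]$ and $N(c_2-1)\to\kappa\in\mathbb R$. Suppose that $W$ has a unique global minimizer $s_*$. Then $s\to s_*$, and the share $u=r_2x_2/s$ converges in distribution to the density

$$
p(u)\propto[1-(1-r)u]\exp\left\{-\frac{\kappa s_*}{r(1+\nu)}\left[u-\frac{1-r}2u^2\right]\right\},\qquad0\le u\le1 . \tag{14}
$$

*Proof.* Condition (10) holds in the limit, so Theorem 1 gives $s\to s_*$. Let $\mu$ be any limiting distribution of $x$ on the segment $s=s_*$.

Take a function $F$ of $z=x_2x_1^{-r_2}$ that is smooth on the quadrant away from the origin. By concentration, we may cut it off away from $s_*$. Since $(x_1\partial_1+r_2x_2\partial_2)F=0$, the large term proportional to $\varphi-1$ cancels in the Taylor expansion of $NLF$. Stationarity gives $\int\mathcal AF\,d\mu=0$, where

$$
\mathcal AF=-\kappa rx_2\partial_2F+(1+\nu)\big[\partial_1(x_1\partial_1F)+r\,\partial_2(x_2\partial_2F)\big].
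$$

We first exclude mass at the endpoints. Choose $F=\delta\chi(z/\delta)$, where $\chi$ is smooth, $\chi'(0)=1$, and $\chi$ is constant on $[1,\infty)$. With $\zeta=z/\delta$,

$$
\mathcal AF=(1+\nu)\,r\,x_1^{-r}\,[\chi'(\zeta)+\zeta\chi''(\zeta)]+O(\delta).
$$

Dominated convergence as $\delta\to0$ gives $\mu(u=0)=0$. The same argument with $x_1x_2^{-1/r_2}$ in place of $z$ gives $\mu(u=1)=0$.

In the interior, use the coordinate $y=r^{-1}\ln x_2-\ln x_1$. Then

$$
\mathcal A=-\kappa\partial_y+D\partial_y^2,\qquad D=\frac{1+\nu}{s_*u(1-u)},\qquad\frac{dy}{du}=\frac{1-(1-r)u}{ru(1-u)} .
$$

The derivative $dF/dy$ can be any smooth function of compact support. Hence $(D\mu)'=-\kappa\mu$ in the sense of distributions. Thus $\mu$ has a density proportional to $D^{-1}\exp(-\kappa\int dy/D)$. Changing variables to $u$ gives (14). ∎

For equal decay rates we have $r=1$, and the plateau $0<n_2<Ns_*$ acquires the profile

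$$
\exp\left[-\frac{(g_1^2/g_2^2-1)\,n_2}{1+\nu}\right].
$$

A relative mismatch of order $\gamma/R$ is thus enough to tilt it. The example of Ref. [9] with $R/\gamma=100$ and $g_i\tau_{\rm int}=0.80,\ 0.79$ has $\kappa\simeq2.5$, which lies in this window.

Equal cooperativities alone do not make the distribution flat. For $\kappa=0$, Eq. (14) is a trapezoid, and its first two moments give

$$
g_2^{(2)}(0)\to\frac{3(1+r)(1+3r)}{2(1+2r)^2}.
$$

This equals $4/3$ for the flat distribution and approaches $3/2$ as $r\to0$.

### B. A strongly coupled nonlasing mode

One might expect Theorem 1 to hold whenever the other modes are almost empty. This is false.

Take $M=2$, $\nu=0$ and a mono-velocity beam, with $\theta$ in the range where $\varphi=1$ has three simple roots, approximately $4.60<\theta<7.79$. The gain vanishes at $s_0=\pi^2/\theta^2$, which lies between $s_1$ and $t_1$.

**Theorem 4.** Fix $r_2=r>2$ and $c_2>\theta^{2r}$. There is an $\eta>0$, locally uniform in $\theta$, such that the steady state concentrates on the upper branch $s_2$ whenever $W(s_2)-W(s_1)<\eta$.

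*Proof.* We first show that mode 2 cannot lower the downward barrier. Take $\alpha=1$, and choose $\varepsilon<1$ and $q_2$ such that

$$
r\ln\theta^2<q_2\le\ln c_2-(r-1)\ln(1/\varepsilon).
$$

Since $\varphi\le\theta^2$, we have $0<p_2=q_2-r\ln\varphi_\varepsilon\le\ln(c_2/\varphi)$. The potential is therefore admissible. The difference $V-W$ is constant on $[t_1,s_2]$, so Lemma 2 gives

$$
w(t_1)-W(t_1)\ge w(s_2)-W(s_2). \tag{15}
$$

Next we show that mode 2 lowers the upward barrier. Fix $\rho>0$ with $\varphi\le1/2$ on $[s_0-\rho,s_0+\rho]$. Let $\delta\ll\rho$ and $\Lambda=\delta\ln(1/\delta)$. Start on the axis at $s_0-\delta$ and follow three segments.

1. Raise $x_2$ from $0$ to $2\delta/r$, reaching $s=s_0+\delta$. The zero of $\varphi$ is double, so by (5) $U$ increases by at most $6\Lambda/r+O(\delta)$.
2. Raise $x_1$ until $s=s_0+\rho$. Here $B_1(p)=(1-e^{-p})(\varphi e^p-1)$ and $\varphi\le1/2$, so (6) gives $\partial_1U\le W'(s)+O(\delta)$. The increase is at most $W(s_0+\rho)-W(s_0+\delta)+O(\delta)$.
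3. Lower $x_2$ to zero, reaching the axis at $s_0+\rho-2\delta$. By (5), the increase is at most $2\Lambda/r+O(\delta)$.

These bounds hold on almost every parallel line, and hence on the chosen lines by continuity. For comparison,

$$
W(s_0+\delta)-W(s_0-\delta)=4\Lambda+O(\delta).
$$

Along the detour, $w-W$ therefore decreases by at least $(4-8/r)\Lambda-K\delta$. For $r>2$ and a sufficiently small fixed $\delta$, this is a positive number $\eta$. The constants are locally uniform in $\theta$.

By Lemma 1(c), $w-W$ does not increase on the rest of $[s_1,t_1]$. Combining this with (15) yields

$$
w(s_2)-w(s_1)\le W(s_2)-W(s_1)-\eta<0 .
$$

The zeros of $U$ lie in $E_1\cup E_2$, so its only zero is $E_2$. ∎

The single-mode laser switches branch where $W(s_2)=W(s_1)$, at $\theta\simeq6.66$ [3,5]. With the second mode present, the upper branch is already occupied on an interval below this point. Yet the mean occupation $1/(c_2-1)$ of that mode can be arbitrarily small. It is populated appreciably only during rare fluctuations, when it carries the field across the zero of the gain.

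## V. Conclusion

We have obtained the large-pump photon statistics of the asymmetric microlaser, a regime previously explored by simulation. Under condition (10), and in particular for all couplings at equal decay rates, the intensity has the single-mode potential of the dominant mode. The nonlasing modes are thermal, with the correlation function (12). Near balance, the flat distribution is replaced by (14). A strongly coupled mode can shift a first-order transition even when it is almost empty.

Except for Sec. II A, these results are asymptotic, and they do not provide a closed form at finite $N$. The size of the shift in Theorem 4 remains open, as does the phase diagram for $1<g_2^2/g_1^2\le2$ with $C_2<C_1$.

## Appendix A: Proof of Lemma 1

Work in a bounded region of $x$, where $\Gamma\le KN$. Stationarity at $n'$ implies

$$
P(n')\ge P(n)\,\frac{\Gamma(n\to n')}{KN}, \tag{A1}
$$

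where $\Gamma(n\to n')$ is the jump rate.

**Compactness.** If $b_i$ has a zero $s_0$, then $\nu=0$. The zero is double, because $(s\varphi)''=\overline{\theta^2}/(2s_0)>0$ there.

Call a state *blocked* if $|s-s_0|\le N^{-4}$ for such a zero. For a blocked state, choose $k$ with $n_k\ge1$ and $j$ with $|r_j-r_k|\ge N^{-2}/2$. Replace the step to $n+e_i$ by

$$
n\to n-e_k\to n-e_k+e_j\to n+e_j\to n+e_j+e_i\to n+e_i .
$$

The upward steps start at $s-r_k/N$, $s+(r_j-r_k)/N$ and $s+r_j/N$. None of these is blocked for large $N$, so all rates on the path exceed $N^{-8}/K$. Consequently $P>0$ throughout the region, and neighboring values of $\ln P$ differ by at most $K\ln N$.

A line parallel to an axis has only boundedly many points with $s$ within $1/N$ of a zero. Use the last bound at those points and (A1) at all others. Summing the logarithms gives

$$
|U_N(x)-U_N(x')|\le K\delta\ln(1/\delta)+KN^{-1}\ln N\qquad\text{for }|x-x'|\le\delta\le\tfrac12 .
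$$

We have $U_N\ge0$. By (2), some state in a fixed bounded region has probability at least $N^{-M}/K$. The Arzelà–Ascoli theorem now gives continuous subsequential limits with minimum zero. Equation (2) gives their growth at infinity.

**Part (a).** The Lipschitz property and (5) follow from (A1). Let $D_i^+$ and $D_i^-$ be the forward and backward difference quotients of $U_N$. Where all $x_i,b_i>0$, they are locally bounded and converge weakly to $\partial_iU$. Dividing the stationary master equation by $NP(n)$ gives

$$
\sum_ix_i\big[b_i(e^{D_i^-}-1)+d_i(e^{-D_i^+}-1)\big]=O(1/N).
$$

By convexity of the exponential, the limit satisfies $\sum_ix_iB_i(\partial_iU)\le0$ almost everywhere. Since $B_k\ge-(\sqrt{b_k}-\sqrt{d_k})^2$, this proves (6).

**Part (b).** Consider points within distance $\delta$ of a compact subset of the relative interior of $E_j$. There the right side of (6) is $O(\delta)$. For modes with $c_i=1$, we also have $b_i-d_i=O(\delta)$, so $\partial_iU=O(\sqrt\delta)$. Integrate parallel to $E_j$ and let $\delta\to0$. This shows that $U$ is constant on the relative interior of $E_j$, and hence on $E_j$.

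**Part (c).** Take $x_k\le\delta$ for $k>1$, with $s$ in a compact interval avoiding $0$ and the zeros of $b_1$. Equation (6) gives $B_1(\partial_1U)\le K\delta$. Thus $\partial_1U$ lies within $O(\sqrt\delta)$ of the interval between $0$ and $\ln(d_1/b_1)=W'(s)$. Integrate parallel to the axis and let $\delta\to0$. Continuity extends the result across the excluded points. ∎

## Appendix B: Proof of Lemma 2

For a jump $n\to n'$, let $\Delta$ be the increment of $N\Psi$. Define

$$
h_a(n)=\sum_{n'}\Gamma(n\to n')\frac{e^{a\Delta}-1}a .
$$

Let $Z$ be the set of equilibria, where $x_i(\varphi-c_i)=0$ for all $i$. It consists of finitely many compact pieces: the origin, and one simplex for each value of $s$ at which $\varphi$ equals some $c_i$.

On each simplex the populated modes have $p_i=0$, so $\Psi=V(s)-sV'(s)$ is constant there. We call the pieces other than the $E_k$ *unstable*.

**Step 1: away from equilibria.** Fix $0<a<1$. Since $V'$ is Lipschitz on bounded intervals,

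$$
h_a=\frac Na\sum_ix_iB_i(ap_i)+O(1).
$$

By (7), the limiting sum is strictly negative off $Z$. On bounded regions and for large $N$, we therefore have $h_a\le-1$ outside any fixed neighborhood of $Z$. We also have $h_a\le KN$ throughout such regions.

**Step 2: near unstable pieces.** We claim that there are $A,\kappa_0>0$ such that $h_{-A}\le-\kappa_0$ near every unstable piece, for large $N$.

Let the piece have $s=\sigma$. Then $\varphi(\sigma)\ge1$, so $V$ is smooth nearby. In a sufficiently small neighborhood, each mode with $c_i\ne\varphi(\sigma)$ has $|\Delta|\ge p_0$ for some $p_0>0$. There are three kinds of contribution to $h_{-A}$.

- If $c_i>\varphi(\sigma)$, the contribution is at most
$$
\frac{(n_i+1)b_i-n_id_i(e^{Ap_0}-1)}A .
$$
For large $A$, this is at most $b_i/A$.

- If $c_i<\varphi(\sigma)$, the contribution is at most
$$
\frac{n_id_i-(n_i+1)b_i(e^{Ap_0}-1)}A .
$$
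This tends to $-\infty$ as $A\to\infty$, uniformly in $n_i$.

- If $c_i=\varphi(\sigma)$, use $(1-e^{-A\Delta})/A\le\Delta$. The contribution is at most
$$
n_i(b_i-d_i)p_i+b_ip_i+\tfrac12x_i(b_i+d_i)r_i^2V''(s)+O(1/N).
$$
The first term is nonpositive by (7). The second is arbitrarily small near the piece, and the third is bounded. None depends on $A$.

If $\varphi(\sigma)>1$, mode 1 is of the second kind, and the claim follows for large $A$. This case includes the origin.

Otherwise $\sigma=t_j$ for some $j$, and there are no modes of the second kind. Here $V''(\sigma)<0$, and the modes of the third kind carry intensity close to $\sigma>0$. Their total contribution is bounded above by a negative constant. For large $A$, it outweighs the contributions of the first kind. This proves the claim.

**Step 3: a test function.** Fix the point $x$ of the lemma, and choose $\ell'$ with $\Psi(x)<\ell'<\ell$. For small $\eta>0$, let $g$ be continuous and piecewise linear, with $g(0)=0$. Give it slope $-A$ within distance $\eta$ of the values of $\Psi$ on the unstable pieces, and slope $a$ elsewhere. Then $|g(v)-av|\le K\eta$.

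Set $G(y)=e^{Ng(y/N)}$ for $y<N\ell'$, and $G(y)=0$ otherwise. Define

$$
f(n)=-\int_{N\Psi}^\infty G(y)\,dy\quad\text{for }s\in J,\qquad f(n)=0\quad\text{otherwise}.
$$

Near any end of $J$ at which $V=\ell$, we have $\Psi\ge V-o(1)>\ell'$. The two definitions therefore agree across that end. The function $f$ has finite support, so $\langle Lf\rangle=0$.

Because $G(y)e^{-ay}$ is nonincreasing, for either sign of $\Delta$,

$$
\int_y^{y+\Delta}G\le G(y)\frac{e^{a\Delta}-1}a .
$$

Hence $Lf\le G(N\Psi)h_a$ for $s\in J$. In the same way, $Lf\le G(N\Psi)h_{-A}$ in sufficiently small neighborhoods of the unstable pieces.

Let $O$ be a small neighborhood of those $E_k$ with $s_k\in J$. Steps 1 and 2, together with $\langle Lf\rangle=0$, give

$$
\sum_{s\in J}P(n)\,G(N\Psi)\le KN\sum_{O}P(n)\,G(N\Psi).
$$

Keep only a lattice point approaching $x$ on the left. Taking logarithms and passing to the limit gives

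$$
U(x)-g(\Psi(x))\ge\inf_O\,[U-g(\Psi)] .
$$

Finally, shrink $O$, let $\eta\to0$, and let $a\to1$. On $E_k$ we have $U=U_k$ and $\Psi=V(s_k)$, which proves (8). ∎
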